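\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssc}{\mathrm{sc}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Classical free Markov processes from finite free flows]{Classical free Markov processes from finite free flows: convergence and strong approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

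\begin{document}

\begin{abstract}
A family of real-rooted polynomials of degree $n$ that evolves by finite free convolutions carries a natural Markov process on its roots. We prove that this tagged-root process converges to a classical free Markov process as soon as the empirical root measures converge. No condition on multiplicities, moments or increments is needed, and every classical free Markov process with free additive increments and weakly continuous marginals is such a limit. For the heat flow with arbitrary initial roots, we couple the tagged root with a classical free Brownian motion to within $n^{-1/2}(\log n)^{5/2}$ in the uniform norm. The exponent $1/2$ is optimal, and the logarithm is not needed at a fixed time.
\end{abstract}
\maketitle

\section{Introduction and main results}

To each non-commutative process with free additive increments, Biane \cite{B98} attached a classical Markov process with the same transition operators. It is determined by the marginal laws as follows. Call a family $\mu=(\mu_t)_{t\ge0}$ of probability measures on $\R$ a \emph{free flow} if, for all $s<t$, we have $\mu_t=\mu_s\boxplus\sigma_{s,t}$ for some probability measure $\sigma_{s,t}$. Write $G_\nu(z)=\int(z-x)^{-1}\nu(\dd x)$. By \cite[Theorem 3.1]{B98}, there are analytic functions $F_{s,t}:\C^+\to\C^+$ with $\Im F_{s,t}(z)\ge\Im z$, and transition kernels $P_{s,t}$, such that
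\begin{equation}\label{eq:biane}
G_{\mu_t}=G_{\mu_s}\circ F_{s,t}\qquad\text{and}\qquad \int\frac{P_{s,t}(x,\dd y)}{z-y}=\frac1{F_{s,t}(z)-x}.
\end{equation}
We denote by $X^{\mu,\lambda}$ the Markov process with these kernels and initial law $\lambda$. Following Wang \cite{W}, we call it a \emph{classical free Markov process}. When $\mu_t=\nu\boxplus\ssc_t$, with $\ssc_t$ the semicircle law of variance $t$, it is the \emph{classical free Brownian motion in the environment $\nu$}.

Wang asked for stochastic models that have these processes as scaling limits, and found one for classical free Brownian motion. A particle moves on the roots $r_{n,1}(t)<\dots<r_{n,n}(t)$ of
\begin{equation}\label{eq:heat}
p_{n,t}=\exp\Big(-\frac t{2n}\partial_x^2\Big)p_{n,0},
\end{equation}
and jumps from the $i$th root to the $j$th at rate $n^{-1}(r_{n,i}(t)-r_{n,j}(t))^{-2}$. Suppose that the initial roots are distinct, that their empirical measure converges to $\nu$, and that the initial position converges in law. Then the position of the particle converges in the Skorokhod topology to a classical free Brownian motion, jointly with its rank \cite[Theorem 1.1]{W}. The case $p_{n,0}=x^n$ is treated separately in \cite[Section 4.2]{W}. No rate of convergence is given there.

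We strengthen this theorem in two ways. We extend it from the heat flow to all flows driven by finite free additive convolution. For the heat flow itself, we replace weak convergence by a pathwise approximation whose rate is optimal up to a logarithmic factor.

\subsection{Finite free flows}
For a monic polynomial $q$ of degree $n$, let $T_q$ be the constant-coefficient differential operator on polynomials of degree at most $n$ that satisfies $T_qx^n=q$. The finite free convolution is $p\boxplus_nq=T_qp=T_pq$; see \cite{MSS}. A \emph{finite free flow} of degree $n$ is a family $(p_{n,t})_{t\ge0}$ of monic real-rooted polynomials of degree $n$, with c\`adl\`ag coefficients, such that for all $s\le t$
\[
p_{n,t}=p_{n,s}\boxplus_nq_{n,s,t}\quad\text{for some monic real-rooted }q_{n,s,t}\text{ of degree }n.
\]
The heat flow \eqref{eq:heat} is one example. Others are the Laguerre flow $(1-\partial_x/n)^{\lfloor nt\rfloor}p_{n,0}$, which approximates the free Poisson process, and any sequence of finite free convolutions performed at discrete times.

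Put $T_{s,t}=T_{q_{n,s,t}}$. For a root $a$ of $p_{n,s}$, define numbers $K^n_{s,t}(a,b)$ by
\begin{equation}\label{eq:K}
T_{s,t}\Big[\frac{p_{n,s}(x)}{x-a}\Big]=\sum_bK^n_{s,t}(a,b)\,\frac{p_{n,t}(x)}{x-b},
\end{equation}
where $b$ runs over the distinct roots of $p_{n,t}$. We show in Section \ref{sec:tag} that these numbers exist and are the transition probabilities of a c\`adl\`ag Markov process $X_n$, the \emph{tagged-root process}. For the heat flow with distinct initial roots, $X_n$ is the process of \cite{W}.

Let $\mu[p]$ be the empirical root measure of $p$, and let $\mu_{n,t}=\mu[p_{n,t}]$. The normalized ranks of $X_n$ and of $X=X^{\mu,\lambda}$ are
\[
U_n(t)=\mu_{n,t}\big((-\infty,X_n(t)]\big)\qquad\text{and}\qquad U(t)=\mu_t\big((-\infty,X(t)]\big).
\]

\subsection{Main results}
The first theorem says that convergence of the root measures alone forces convergence of the tagged root.

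\begin{theorem}\label{thm:1}
For each $n$, let $(p_{n,t})_{t\ge0}$ be a finite free flow of degree $n$ with tagged-root process $X_n$. Suppose that $X_n(0)\Rightarrow\lambda$ and that, for every $t\ge0$, $\mu_{n,t}$ converges weakly to a probability measure $\mu_t$.
\begin{enumerate}[(i)]
\item The family $\mu=(\mu_t)_{t\ge0}$ is a free flow, and $X_n$ converges to $X=X^{\mu,\lambda}$ in finite-dimensional distributions.
\item Suppose that $\mu_{n,t_n}\Rightarrow\mu_t$ whenever $t_n\to t$. Then $X$ has a c\`adl\`ag version, and
\[
X_n\Rightarrow X\quad\text{in }D([0,\infty))\text{ with the }J_1\text{ topology}.
\]
The ranks converge jointly, in the following sense. On a suitable probability space there are, almost surely, time changes $\vartheta_n$ such that $\vartheta_n\to\mathrm{id}$ and $X_n\circ\vartheta_n\to X$ locally uniformly, and $U_n\circ\vartheta_n\to U$ uniformly on every compact set of times $t$ at which neither $X(t)$ nor $X(t-)$ is an atom of $\mu_t$.
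\item For every weakly continuous free flow $\mu$ and every $\lambda$, the process $X^{\mu,\lambda}$ arises as a limit in (ii).
\end{enumerate}
\end{theorem}

\begin{remark}
If $X_n(0)$ has law $\mu_{n,0}$, then $X_n(t)$ has law $\mu_{n,t}$. In that case the hypothesis of (i) is necessary for convergence, and the hypothesis of (ii) is necessary for convergence to a stochastically continuous process.

For the heat flow, the hypothesis of (ii) holds whenever $\mu_{n,0}\Rightarrow\nu$, by \eqref{eq:fujie} below, and $\mu_t$ has no atoms for $t>0$. We thus recover \cite[Theorem 1.1]{W} with arbitrary multiplicities. Moreover, the ranks converge up to time zero as soon as $\lambda$ charges no atom of $\nu$, whereas \cite{W} requires $\nu$ to have no atoms. By \cite[Remark 4.5]{W}, our condition cannot be weakened.
\end{remark}

The second theorem is non-asymptotic. We write $d_L$ and $d_K$ for the L\'evy and Kolmogorov distances, and $C$ for universal constants.

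\begin{theorem}\label{thm:2}
Consider the heat flow started from any monic real-rooted polynomial $p_{n,0}$ of degree $n$. Let $\nu$ be any probability measure, let $\eps\in[1/n,1]$ satisfy $d_L(\mu_{n,0},\nu)\le\eps$, and put $L=1+\log(1/\eps)$. Let $X_n$ start from a root $a$ of $p_{n,0}$, and let $X$ be the classical free Brownian motion in the environment $\nu$ started from $x_0\in\R$. The two processes can be coupled so that $X-X_n$ is a martingale on $[0,1]$ and
\begin{equation}\label{eq:strong}
\Pb\Big(\sup_{0\le t\le1}|X_n(t)-X(t)|\ge y\Big)\le\frac{|a-x_0|+C\sqrt\eps\,L^{5/2}}y,\qquad y>0.
\end{equation}
In addition, $|U_n(t)-U(t)|\le t^{-1/2}\big(C\eps L+|X_n(t)-X(t)|\big)$ for $0<t\le1$.
\end{theorem}

The same construction works conditionally on random initial values. Since $d_L$ metrizes weak convergence, Theorem \ref{thm:2} gives a rate, in the uniform norm, under exactly the convergence assumptions of \cite{W}. For $\nu=\mu_{n,0}$ and $x_0=a$, Brownian scaling gives an error of order $\sqrt{T/n}\,(1+\log n)^{5/2}$ on $[0,T]$, whatever the initial roots are.

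The last theorem shows that the power of $\eps$ is the right one. Here $W_1$ is the Wasserstein distance.

\begin{theorem}\label{thm:3}
Consider the setting of Theorem \ref{thm:2} with $x_0=a$.
\begin{enumerate}[(i)]
\item If $\nu=\mu_{n,0}$, then $W_1\big(\mathrm{Law}\,X_n(t),\mathrm{Law}\,X(t)\big)\le C\sqrt{t/n}$ for all $t>0$.
\item For every $n$ and every $\eps\in[1/n,1]$, there are $p_{n,0}$, $\nu$ and $a$ with $d_L(\mu_{n,0},\nu)\le\eps$ such that every coupling satisfies
\[
\Pb\big(|X_n(1)-X(1)|\ge\sqrt\eps/2\big)\ge1/2.
\]
For $\eps=1/n$ one can take $\nu=\mu_{n,0}$.
\end{enumerate}
\end{theorem}

So the worst-case order at a fixed time is exactly $n^{-1/2}$. We do not know whether the factor $L^{5/2}$ can be removed from \eqref{eq:strong}, and we prove rates only for the heat flow.

A general finite free flow need not have a generator, so the martingale problem of \cite{W} is not available for Theorem \ref{thm:1}. We show instead that each root has its own subordination function, and that all of these functions satisfy the first equation in \eqref{eq:biane} up to an error $1/(n\Im z)$. For Theorem \ref{thm:2}, we match the jumps of the two processes by quantiles. The cost of this matching depends on the oscillation of the density of $\mu_t$ near the particle. This oscillation can be large at edges and cusps, and we control its time average by an area estimate for the conformal maps $F_{0,t}$.

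\subsection{Related work}
The closest earlier result is \cite[Theorem 1.1]{W}. For a single convolution with simple roots, $K^n_{s,t}$ is the transposed Jacobian of the root map. Garza-Vargas, Srivastava and Stier \cite[Section 3.3]{GSS} showed that this matrix is doubly stochastic and interpreted it as a coupling. The two-time case of Theorem \ref{thm:1}(i) identifies the limit of their coupling. Convergence of the root measures, without support assumptions, is due to Fujie \cite{Fu}. In random matrix theory, the kernels of classical free Brownian motion and of its stationary version appear in \cite{ABB} and \cite{BEYY}; see the discussion in \cite[Section 1.3]{W}.

Several of our tools have precedents. Jalowy \cite[Section 2.1]{J} removes one root to derive a self-consistent equation for the heat flow with independent random roots, and we use his commutation identity in Section \ref{sec:sharp}. Bounding a sum of influences of a stable polynomial by the Schwarz lemma is an idea from \cite[Section 4]{AASV}. Lemma \ref{lem:kol} uses the method of characteristics, as in \cite{HL}. The smoothing of $|x|$ in Section \ref{sec:strong} goes back to Yamada and Watanabe \cite{YW}. For monotone couplings of jump processes, see \cite{FL,BF}.

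\subsection*{Organization}
Section \ref{sec:prelim} constructs the tagged-root process and recalls facts from free probability. Section \ref{sec:sub} proves the subordination estimate. The three theorems are proved in Section \ref{sec:proofs}.

\section{Preliminary background}\label{sec:prelim}

\subsection{The tagged-root process}\label{sec:tag}
Let $q$ be monic and real-rooted of degree $n$, and put $T=T_q$. By Walsh's theorem \cite{Wal}, if a polynomial $f$ of degree $n$ has all its zeros in a half-plane $\{\Im z\le c\}$, then so does $Tf$. For complex $a_1,\dots,a_n$ set
\[
Z=T\Big[\prod_{k=1}^n(x-a_k)\Big](z)\qquad\text{and}\qquad Z_1=T\Big[\prod_{k=2}^n(x-a_k)\Big](z)=-\partial_{a_1}Z.
\]
Then $Z\ne0$ when $\Im z>\max_k\Im a_k$. Letting $a_1\to-\ii\infty$ and using Hurwitz's theorem, we get $Z_1\ne0$ when $\Im z>\max_{k\ge2}\Im a_k$. On the latter domain we can write
\begin{equation}\label{eq:omega}
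Z=Z_1\cdot(\omega-a_1),\qquad\text{with}\quad\Im\omega\ge\Im z,
\end{equation}
where $\omega$ is analytic in $(z,a_2,\dots,a_n)$ and does not depend on $a_1$. The inequality holds because $Z\neq0$ for every $a_1$ with $\Im a_1<\Im z$.

Now let $p=\prod_k(x-a_k)$ be real-rooted. Any root $a$ of $p$ can be labeled $a_1$, and we write $\omega_a(z)$ for the resulting function $\omega$. The real rational function
\begin{equation}\label{eq:cauchyK}
\frac{T[p/(x-a)](z)}{Tp(z)}=\frac1{\omega_a(z)-a}
\end{equation}
maps $\C^+$ to the lower half-plane. At infinity it equals $z^{-1}+(a+\bar q)z^{-2}+O(z^{-3})$, where $\bar q$ is the mean of $\mu[q]$. Hence it is the Cauchy transform of a probability measure on the roots of $Tp$, with mean $a+\bar q$. For $p=p_{n,s}$ and $q=q_{n,s,t}$, this measure is the row $K^n_{s,t}(a,\cdot)$ of \eqref{eq:K}.

Since $T_{s,t}=T_{p_{n,t}}T_{p_{n,s}}^{-1}$, we have $T_{s,u}=T_{t,u}T_{s,t}$ for $s\le t\le u$. Applying $T_{t,u}$ to \eqref{eq:K} gives the Chapman--Kolmogorov equation. Summing \eqref{eq:K} over the roots with multiplicity, and using that $T_{s,t}$ commutes with $\partial_x$, gives $\mu_{n,s}K^n_{s,t}=\mu_{n,t}$. The process $X_n(t)-\int x\,\mu_{n,t}(\dd x)$ is a martingale. It is right-continuous in probability because $T_{s,t}\to\mathrm{Id}$ as $t\downarrow s$. Therefore $X_n$ has a c\`adl\`ag version, which we always use.

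If $p$ and $Tp$ have simple roots, implicit differentiation of $Z=0$ shows that the mass of \eqref{eq:cauchyK} at a root $b$ is $\partial b/\partial a$. For the heat flow, the roots are simple at all $t>0$ \cite[Theorem 1.1]{Fu}. By \cite[Proposition 2.1]{W}, the process $X_n$ then has, for $t>0$, the jump rates described after \eqref{eq:heat}. Between jumps it follows the equation
\begin{equation}\label{eq:ode}
r_{n,i}'(t)=\frac1n\sum_{j\ne i}\frac1{r_{n,i}(t)-r_{n,j}(t)}.
\end{equation}
In particular, $X_n$ is a martingale, and its increment over $[0,t]$ has variance $(1-1/n)t$.

\subsection{Free convolution}\label{sec:free}
Fujie \cite[Theorem 1.3]{Fu} proved that, for monic real-rooted polynomials of degree $n$,
\begin{equation}\label{eq:fujie}
\mu[p_n]\Rightarrow\nu\ \text{ and }\ \mu[q_n]\Rightarrow\sigma\quad\text{imply}\quad\mu[p_n\boxplus_nq_n]\Rightarrow\nu\boxplus\sigma.
\end{equation}
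We use three facts from \cite[Proposition 4.13 and Section 5]{BV}. First, $d_L(\nu\boxplus\sigma,\nu'\boxplus\sigma)\le d_L(\nu,\nu')$. Second, $zG_\nu(z)\to1$ as $z\to\infty$ nontangentially. Third, $G_\nu$ is injective on some truncated cone $\{|\Re z|<\Im z,\ \Im z>M\}$.

For the flow $\mu_t=\nu\boxplus\ssc_t$, write $G_t=G_{\mu_t}$, $F_t=F_{0,t}$ and
\[
m(w)=\int\frac{\nu(\dd y)}{|w-y|^2}=-\frac{\Im G_0(w)}{\Im w}.
\]
By \cite{B97}, $F_t(z)=z-tG_t(z)$, and $F_t$ maps $\C^+$ conformally onto $\{w\in\C^+:tm(w)<1\}$, with inverse $w\mapsto w+tG_0(w)$. We have $|G_0|^2\le m$ and $|G_0'|\le m$. Hence $|G_t|\le t^{-1/2}$, and $\mu_t$ has a density bounded by $t^{-1/2}$. With $w=F_t(z)$, we also have $F_t'(z)=(1+tG_0'(w))^{-1}$, so
\begin{equation}\label{eq:Fprime}
\Re F_t'(z)>\tfrac12,\qquad\text{and}\qquad|F_t'(z)|\le2\ \text{ if }\ tm(w)\le\tfrac12.
\end{equation}
Finally, classical free Brownian motion solves the martingale problem for
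\begin{equation}\label{eq:gen}
\mathcal A_tf(x)=\int\big(f(x+v)-f(x)-f'(x)v\big)\,v^{-2}\mu_t(x+\dd v),\qquad f\in C_c^\infty(\R);
\end{equation}
see \cite{An} and \cite[Theorem 3.1]{W}.

\section{Finite free subordination}\label{sec:sub}

\begin{lemma}\label{lem:sub}
Let $p$ and $q$ be monic and real-rooted of degree $n$. For every root $a$ of $p$ and every $z\in\C^+$,
\[
\big|G_{\mu[p\boxplus_nq]}(z)-G_{\mu[p]}(\omega_a(z))\big|\le\frac1{n\Im z}.
\]
\end{lemma}

\begin{proof}
Fix $z$, put $\eta=\Im z$, and label the roots so that $a=a_1$. Write $\partial_k=\partial_{a_k}$. By \eqref{eq:omega}, $\omega$ is analytic in $a_2,\dots,a_n\in\{\Im<\eta\}$ and takes values in $\{\Im\ge\eta\}$.

For $k\ge2$, choose a M\"obius map $\psi_k$ from the unit disk onto $\{\Im<\eta\}$ with $\psi_k(0)=a_k$. Since $a_k$ is real, $|\psi_k'(0)|=2\eta$. After a rotation of the disk, $\psi_k'(0)\partial_k\omega=2\eta|\partial_k\omega|$. The Schwarz lemma for $\zeta\mapsto\omega(\psi_2(\zeta),\dots,\psi_n(\zeta))$ gives
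\begin{equation}\label{eq:schwarz}
\eta\sum_{k=2}^n|\partial_k\omega|\le\Im\omega-\eta.
\end{equation}

Fix $k\ge2$. As $Z$ is symmetric and affine in each root, $Z=\alpha a_1a_k-\beta(a_1+a_k)+\gamma$, with coefficients that do not involve $a_1$ or $a_k$. Thus $Z_1=\beta-\alpha a_k$ and $\omega=(\gamma-\beta a_k)/Z_1$. Differentiating, we find $1+\partial_k\omega=\alpha(\omega-a_k)/Z_1$. Therefore
\[
-\frac{\partial_kZ}Z=\frac\alpha{Z_1}-\frac{\partial_k\omega}{\omega-a_1}=\frac1{\omega-a_k}+\partial_k\omega\Big(\frac1{\omega-a_k}-\frac1{\omega-a_1}\Big).
\]
For $k=1$ we have $-\partial_1Z/Z=1/(\omega-a_1)$. Since $T$ commutes with $\partial_x$, we have $-\sum_k\partial_kZ=\partial_zZ$. Summing over $k$ gives
\[
nG_{\mu[p\boxplus_nq]}(z)-nG_{\mu[p]}(\omega)=\sum_{k=2}^n\partial_k\omega\Big(\frac1{\omega-a_k}-\frac1{\omega-a_1}\Big).
\]
The points $1/(\omega-x)$, $x\in\R$, lie on a circle of diameter $1/\Im\omega$. By \eqref{eq:schwarz}, the right-hand side has modulus at most $1/\eta$.
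\end{proof}

\begin{proposition}\label{prop:conv}
Let $p_n,q_n$ be monic and real-rooted of degree $n$, and let $\omega_{n,a}$ be the associated functions. Suppose that $\mu[p_n]\Rightarrow\nu$ and $\mu[p_n\boxplus_nq_n]\Rightarrow\nu'$, where $\nu,\nu'$ are probability measures. Then $\nu'=\nu\boxplus\sigma$ for some probability measure $\sigma$. Moreover, there is a unique analytic $F$ on $\C^+$ with $\Im F(z)\ge\Im z$ and $G_{\nu'}=G_\nu\circ F$, and
\[
\max_{a:\,p_n(a)=0}|\omega_{n,a}(z)-F(z)|\to0,\qquad z\in\C^+.
\]
\end{proposition}

\begin{proof}
Let $F$ have the two stated properties. By the Nevanlinna representation, $F(\ii y)/(\ii y)\to c$ for some $c\ge1$ as $y\to\infty$. Then $\ii yG_\nu(F(\ii y))\to1/c$, which forces $c=1$. For large $y$, the point $F(\ii y)$ therefore lies in a truncated cone on which $G_\nu$ is injective. This proves uniqueness.

Choose any roots $a_n$ of $p_n$. By Montel's theorem, every subsequence of $(\omega_{n,a_n})$ has a further subsequence that converges locally uniformly, either to $\infty$ or to an analytic $F$ with $\Im F(z)\ge\Im z$. In the first case, tightness of $\mu[p_n]$ gives $G_{\mu[p_n]}(\omega_{n,a_n}(z))\to0$. This contradicts Lemma \ref{lem:sub}, because $G_{\nu'}(z)\ne0$. In the second case, Lemma \ref{lem:sub} gives $G_{\nu'}=G_\nu\circ F$. Together with uniqueness, this proves the convergence.

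It remains to find $\sigma$. Put $\sigma_n=\mu[q_n]$ and fix $y>0$. Lemma \ref{lem:sub}, with $p$ and $q$ exchanged, provides points $w_n$ with $\Im w_n\ge y$ and $G_{\sigma_n}(w_n)\to G_{\nu'}(\ii y)$. Now
\[
y|G_{\sigma_n}(w_n)|\le1-(1-2^{-1/2})\,\sigma_n\big(\{b:|b-\Re w_n|>y\}\big),
\]
and $y|G_{\nu'}(\ii y)|\to1$ as $y\to\infty$. So the measures $\sigma_n$ are tight after translation by $-c_n$, where $c_n$ is a median of $\sigma_n$. Pass to a subsequence along which these translates converge. By \eqref{eq:fujie}, the translates of $\mu[p_n\boxplus_nq_n]$ by $-c_n$ converge too. As $\mu[p_n\boxplus_nq_n]$ itself converges, $(c_n)$ is bounded along the subsequence. Hence $(\sigma_n)$ has a weak limit point $\sigma$, and \eqref{eq:fujie} gives $\nu'=\nu\boxplus\sigma$.
\end{proof}

\section{Proofs of the limit theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:1}}
Let $\omega^n_{s,t,a}$ be the function $\omega_a$ for the pair $(p_{n,s},q_{n,s,t})$.

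(i) By Proposition \ref{prop:conv}, $\mu$ is a free flow, and $\omega^n_{s,t,a}(z)\to F_{s,t}(z)$ uniformly in $a$. Compare \eqref{eq:cauchyK} with \eqref{eq:biane}. If $a_n$ are roots of $p_{n,s}$ with $a_n\to x$, we obtain $K^n_{s,t}(a_n,\cdot)\Rightarrow P_{s,t}(x,\cdot)$. Since $X_n(0)\Rightarrow\lambda$, induction on the number of times gives convergence of the finite-dimensional distributions.

(ii) Proposition \ref{prop:conv} now gives
\begin{equation}\label{eq:unif}
\max_a\big|\omega^n_{s_n,t_n,a}(\ii)-F_{s,t}(\ii)\big|\to0\qquad\text{whenever }s_n\le t_n\text{ and }(s_n,t_n)\to(s,t),
\end{equation}
where $F_{t,t}$ is the identity. A diagonal argument shows that $(s,t)\mapsto F_{s,t}(\ii)$ and $t\mapsto\mu_t$ are continuous.

The map $h(x)=1/(\ii-x)$ is a homeomorphism from $\R$ onto $\mathbb S\setminus\{0\}$, where $\mathbb S$ is a circle through $0$. It satisfies $|h|^2=-\Im h\le1$. For a root $a$ of $p_{n,s}$, put
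\[
\kappa=\E\big[h(X_n(t))\mid X_n(s)=a\big]-h(a)=\frac1{\omega^n_{s,t,a}(\ii)-a}-\frac1{\ii-a}.
\]
Expanding the square gives
\begin{equation}\label{eq:incr}
\E\big[|h(X_n(t))-h(a)|^2\mid X_n(s)=a\big]=-\Im\kappa-2\Re\big(\overline{h(a)}\kappa\big)\le3\big|\omega^n_{s,t,a}(\ii)-\ii\big|.
\end{equation}
Fix $T$, and let $\gamma_n(\delta)$ be the supremum of the right-hand side over $a$ and over $0\le s\le t\le T$ with $t-s\le\delta$. By \eqref{eq:unif} and compactness, $\lim_{\delta\to0}\limsup_n\gamma_n(\delta)=0$. Since $\mathbb S$ is compact, the Markov property and \cite[Chapter 3, Theorem 8.6 and Remark 8.7]{EK} show that $(h(X_n))_n$ is tight in $D([0,\infty);\mathbb S)$.

The bound \eqref{eq:incr} also holds for $X$, with $F_{s,t}$ in place of $\omega^n_{s,t,a}$. So $X$ is stochastically continuous. By (i) and right-continuity, every limit point $Y$ of $(h(X_n))_n$ is a c\`adl\`ag version of $h(X)$.

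We check that $Y$ stays away from $0$ on $[0,T]$. By \eqref{eq:biane},
\[
M_s=\frac{\Im F_{s,T}(\ii)}{|F_{s,T}(\ii)-X(s)|^2},\qquad0\le s\le T,
\]
is a nonnegative martingale with $M_T>0$. It is a continuous function of $(s,Y(s))\in[0,T]\times\mathbb S$, and this function vanishes when $Y(s)=0$. A nonnegative c\`adl\`ag martingale with positive terminal value is almost surely bounded away from zero. Hence so is $|Y|$ on $[0,T]$. Thus $h^{-1}(Y)$ is a c\`adl\`ag version of $X$, and $X_n\Rightarrow X$ in $D([0,\infty))$.

Skorokhod's representation theorem provides the probability space and the time changes $\vartheta_n$. Let $t_n\to t$, where neither $X(t)$ nor $X(t-)$ is an atom of $\mu_t$. Along a subsequence, $X(t_n)$ and $X_n(\vartheta_n(t_n))$ converge to the same point $x\in\{X(t),X(t-)\}$. Both $\mu_{t_n}$ and $\mu_{n,\vartheta_n(t_n)}$ converge to $\mu_t$. So both $U(t_n)$ and $U_n(\vartheta_n(t_n))$ converge to $\mu_t((-\infty,x])$. This proves the uniform convergence of the ranks.

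(iii) Choose $p_{n,0}$ with $\mu[p_{n,0}]\Rightarrow\mu_0$ and such that the empirical measure of some $\lceil\sqrt n\rceil$ of its roots converges to $\lambda$. Start $X_n$ uniformly on these roots. For fixed $\ell$ and $1\le k\le\ell^2$, choose polynomials of degree $n$ whose root measures converge to $\sigma_{(k-1)/\ell,k/\ell}$. Convolve with the $k$th of them at time $k/\ell$, and keep the flow constant otherwise. By \eqref{eq:fujie}, $\mu_{n,k/\ell}\Rightarrow\mu_{k/\ell}$ for $k\le\ell^2$. If $\ell=\ell(n)$ tends to infinity slowly enough, then $\max_{k\le\ell^2}d_L(\mu_{n,k/\ell},\mu_{k/\ell})\to0$. Continuity of $\mu$ then gives the hypothesis of (ii).\qed

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:strong}
Let $\mu_t=\nu\boxplus\ssc_t$. Let $\Pi_\eta(x)=\eta/(\pi(x^2+\eta^2))$ be the Poisson kernel, and let $\varrho_t$ be the density of $\mu_t*\Pi_\eps$. We set
\[
\delta=\sqrt{\eps/L}.
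\]
Since $\eps L\le1$, we have $\eps\le\delta\le1$. We need three lemmas. The first is a rough comparison of the environments.

\begin{lemma}\label{lem:kol}
For $0<t\le1$, both $d_K(\mu_{n,t},\mu_t)$ and $d_K(\mu_t*\Pi_\eps,\mu_t)$ are at most $C\eps L/\sqrt t$.
\end{lemma}

\begin{proof}
The density of $\mu_t$ is at most $t^{-1/2}$. So the second distance is at most $\int\min(1,|y|/\sqrt t)\Pi_\eps(y)\dd y\le C\eps L/\sqrt t$.

Put $\mu_t^*=\mu_{n,0}\boxplus\ssc_t$. Then $d_K(\mu_t^*,\mu_t)\le(1+t^{-1/2})d_L(\mu_t^*,\mu_t)\le2\eps/\sqrt t$. Since $(1+\log n)/n\le\eps L$, it suffices to prove that $d_K(\mu_{n,t},\mu_t^*)\le C(1+\log n)/n$.

Let $g_t$ and $g_t^*$ be the Cauchy transforms of $\mu_{n,t}$ and $\mu_t^*$, and let
\[
u_t(z)=\int\log(z-y)\,(\mu_{n,t}-\mu_t^*)(\dd y).
\]
Equation \eqref{eq:heat} gives $\partial_t(n^{-1}\log p_{n,t})=-g_t^2/2-g_t'/(2n)$. The Burgers equation \cite{B97} gives $\partial_t\int\log(z-y)\mu_t^*(\dd y)=-(g_t^*)^2/2$. Hence
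\[
\partial_tu_t+\tfrac12(g_t+g_t^*)u_t'=-\frac{g_t'}{2n},\qquad u_0=0.
\]
Solve $\dot z_s=\frac12(g_s+g_s^*)(z_s)$ backward from $z_t=x+\ii\eta$, and put $y_s=\Im z_s$. Then $0\le-\dot y_s\le1/y_s$, so $y_0^2\le\eta^2+2t$. Also $|g_s'(z_s)|\le|\Im g_s(z_s)|/y_s\le-2\dot y_s/y_s$. Integrating along this curve, we get
\[
|u_t(x+\ii\eta)|\le\frac1n\log\frac{y_0}\eta\le\frac1{2n}\log\Big(1+\frac{2t}{\eta^2}\Big).
\]

Let $\Psi$ be the difference of the distribution functions of $\mu_{n,t}$ and $\mu_t^*$. Then $\Im u_t(x+\ii\eta)=-\pi(\Psi*\Pi_\eta)(x)$. Choose $A$ with $\int_{-A}^A\Pi_1=3/4$. One distribution function is monotone and the other is $t^{-1/2}$-Lipschitz. So for any $\Delta<\|\Psi\|_\infty$, one of $\pm\Psi$ is at least $\Delta-2A\eta/\sqrt t$ on some interval of length $2A\eta$. Evaluating $\Psi*\Pi_\eta$ at the midpoint of this interval gives
\[
\|\Psi\|_\infty\le2\|\Psi*\Pi_\eta\|_\infty+3A\eta/\sqrt t.
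\]
Take $\eta=\sqrt t/n$.
\end{proof}

We now parametrize jumps by quantiles. For a probability measure $\pi_0$ and $x\in\R$, define
\[
N(j)=\int_{(j,\infty)}v^{-2}\pi_0(x+\dd v)\qquad\text{and}\qquad J_{\pi_0,x}(\theta)=\sup\{j>0:N(j)>\theta\},\quad\theta>0,
\]
with $\sup\emptyset=0$. Thus $J_{\pi_0,x}(\theta)>j$ if and only if $\theta<N(j)$. For $\theta<0$, define $J_{\pi_0,x}(\theta)\le0$ in the same way from the mass to the left of $x$. On $\R\setminus\{0\}$, the image of Lebesgue measure under $J_{\pi_0,x}$ is $v^{-2}\pi_0(x+\dd v)$.

Let $\phi$ be the even $C^2$ function with $\phi''(v)=\frac2\delta(1-|v|/\delta)_+$ and $\phi(v)=|v|$ for $|v|\ge\delta$. Then $|v|\le\phi(v)\le|v|+\delta$. With $\xi=x-x'$, $J=J_{\pi_0,x}$ and $J'=J_{\pi_1,x'}$, define the cost
\[
\Gamma(\pi_0,x;\pi_1,x')=\int_\R\Big(\phi\big(\xi+J(\theta)-J'(\theta)\big)-\phi(\xi)-\phi'(\xi)\big(J(\theta)-J'(\theta)\big)\Big)\dd\theta.
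\]

\begin{lemma}\label{lem:cost}
Suppose that $\pi_0$ and $\pi_1$ are both within Kolmogorov distance $d$ of a probability measure with a $C^1$ density $\varrho\le d/\eps$. Then, for all $x,x'\in\R$,
\[
\Gamma(\pi_0,x;\pi_1,x')\le C\,\frac{dL}\delta+C\delta\int\frac{|\varrho'(u)|}{\delta+|u-x|}\,\dd u.
\]
\end{lemma}

\begin{proof}
By reflection, it suffices to bound the integral $\Gamma^+$ over $\theta>0$. Let $N,N'$ be the tail functions that define $J,J'$. By Taylor's formula, the integrand is the integral of $\phi''(\xi+j-j')$ over the triangle $\{J'<j'<j<J\}$ or $\{J<j<j'<J'\}$. Integrating first in $\theta$ gives
\[
\Gamma^+=\iint_{j,j'>0}w(j,j')\,\phi''(\xi+j-j')\,\dd j\,\dd j',\qquad
w=\begin{cases}(N(j)-N'(j'))_+,&j>j',\\(N'(j')-N(j))_+,&j<j'.\end{cases}
\]
Put $k=\max(j,j')$. Since $\phi''\le2/\delta$ and $\int\phi''=2$,
\begin{equation}\label{eq:push}
\text{the image of }\phi''(\xi+j-j')\,\dd j\,\dd j'\text{ under }k\text{ has density at most }4\min(k/\delta,1).
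\end{equation}

On $\{k\le\eps\}$ we use $w\le N(k)+N'(k)$. We have
\[
\int_0^\eps kN(k)\,\dd k=\frac12\int_{(0,\infty)}\min(1,\eps^2/v^2)\,\pi_0(x+\dd v)\le Cd,
\]
and likewise for $N'$. By \eqref{eq:push}, this region contributes at most $Cd/\delta$.

On $\{k>\eps\}$, put $y=x+j$ and $y'=x'+j'$. Then $N(j)=\int_{(0,\infty)}(s+j)^{-2}\pi_0(y+\dd s)$, and similarly for $N'(j')$. In both cases of the definition of $w$, replacing $j$ and $j'$ by $k$ in these denominators leaves the first term unchanged and decreases the subtracted term. Hence
\begin{align*}
w&\le\Big|\int_{(0,\infty)}\frac{\pi_0(y+\dd s)-\pi_1(y'+\dd s)}{(s+k)^2}\Big|\\
&\le\frac{4d}{k^2}+\int_0^\infty\frac{|\varrho(y+s)-\varrho(y'+s)|}{(s+k)^2}\,\dd s,
\end{align*}
where the second step is an integration by parts. By \eqref{eq:push}, the term $4d/k^2$ contributes at most $C(d/\delta)(1+\log(\delta/\eps))\le CdL/\delta$.

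For the last term, note that $|y-y'|=|\xi+j-j'|\le\delta$ on the support of $\phi''$. There
\[
|\varrho(y+s)-\varrho(y'+s)|\le\int|\varrho'(u)|\,\mathbf 1_{\{|u-x-j-s|\le\delta\}}\,\dd u.
\]
So the last term contributes at most $\int|\varrho'(u)|Q(u)\,\dd u$, where
\[
Q(u)=\iiint_{j,j',s>0}\frac{\phi''(\xi+j-j')}{(s+k)^2}\,\mathbf 1_{\{|u-x-j-s|\le\delta\}}\,\dd s\,\dd j\,\dd j'.
\]
Put $R=|u-x|$. If $R\ge2\delta$, the indicator forces $s+k\ge R/2$ and $j\le2R$, and it confines $s$ to an interval of length $2\delta$. Hence $Q(u)\le C\delta/R$.

If $R<2\delta$, the indicator forces $j\le3\delta$, and the integral in $s$ is at most $1/k$. The region $k\le3\delta$ contributes at most $C$, by \eqref{eq:push}. The region $k>3\delta$ contributes at most $(3\delta)^{-1}\cdot3\delta\cdot\int\phi''=2$. In all cases $Q(u)\le C\delta/(\delta+|u-x|)$.
\end{proof}

The third lemma bounds the second term of the cost along the path of $X$. It needs no regularity of $\nu$.

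\begin{lemma}\label{lem:area}
We have
\[
\int_\eps^1\E\int\frac{|\varrho_t'(u)|}{\delta+|u-X(t)|}\,\dd u\,\dd t\le CL^3.
\]
\end{lemma}

\begin{proof}
We have $(\delta+|v|)^{-1}\le\eps+C\sum_R\Pi_R(v)$, where $R$ runs over the numbers $\delta,2\delta,4\delta,\dots$ that do not exceed $2/\eps$. There are at most $CL$ of them. Also $\eps\|\varrho_t'\|_1\le\eps\|\Pi_\eps'\|_1\le1$. So it suffices to show that, for each $R\ge\eps$,
\begin{equation}\label{eq:IR}
I_R:=\int_\eps^1\E\int|\varrho_t'(u)|\,\Pi_R(u-X(t))\,\dd u\,\dd t\le CL^2.
\end{equation}

Since $F_t(z)=z-tG_t(z)$, we have $\varrho_t'(u)=\Im F_t'(u+\ii\eps)/(\pi t)$. As in Kolmogorov's proof of the conjugate function inequality, we dominate $|F_t'|$ by a harmonic function. Let $\beta=1-1/(2L)$ and $H_t=\Re\big((F_t')^\beta\big)$. On $\{\Im z\ge\eps\}$ we have $\frac12\le|F_t'|\le2/\eps^2$. By \eqref{eq:Fprime}, $H_t\ge\cos(\beta\pi/2)|F_t'|^\beta\ge|F_t'|^\beta/(2L)$. Therefore
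\[
|F_t'|\le CL\,H_t\qquad\text{and}\qquad H_t\le4|F_t'|^2\qquad\text{on }\{\Im z\ge\eps\}.
\]
Put $r=(R+\eps)/2\ge\eps$. As $H_t$ is bounded and harmonic on this half-plane,
\[
\int H_t(u+\ii\eps)\Pi_R(u-x)\,\dd u=H_t(x+2\ii r)=\int H_t(u+\ii r)\Pi_r(u-x)\,\dd u.
\]
Write $w=F_t(u+\ii r)$. By \eqref{eq:biane}, $\E\,\Pi_r(u-X(t))=\Im w/(\pi|w-x_0|^2)$. Hence
\[
I_R\le CL\int_\eps^1\int_\R\frac{|F_t'(u+\ii r)|^2}t\,\frac{\Im w}{\pi|w-x_0|^2}\,\dd u\,\dd t.
\]

Where $tm(w)\le\frac12$, we have $|F_t'|\le2$ by \eqref{eq:Fprime}. The last factor is a probability density in $u$. So this part of the double integral is at most $4\log(1/\eps)$.

Where $tm(w)>\frac12$, we change variables from $(t,u)$ to $w$. The relation $w+tG_0(w)=u+\ii r$ determines $t$ through its imaginary part, and then determines $u$. So the change of variables is injective. The same relation gives $\partial_uw=F_t'$ and $\partial_tw=-G_0(w)F_t'$. The area element is therefore
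\[
\dd A(w)=|F_t'|^2\,|\Im G_0(w)|\,\dd u\,\dd t=|F_t'|^2\,m(w)\,\Im w\,\dd u\,\dd t.
\]
We have $\Im w\ge r\ge\eps$, and $\Im w\le\sqrt2$ because $\frac12<m(w)\le(\Im w)^{-2}$. So this part of the double integral is at most
\[
\iint_{\eps\le\Im w\le\sqrt2}\frac{2\,\dd A(w)}{\pi|w-x_0|^2}=2\log\frac{\sqrt2}\eps.
\]
This proves \eqref{eq:IR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By \eqref{eq:gen} and \cite[Theorem II.2.42]{JS}, $X-x_0$ is a purely discontinuous square-integrable martingale with variance $t$ at time $t$. Its jump measure has compensator $v^{-2}\mu_t(X(t-)+\dd v)\,\dd t$. This compensator is the image of Lebesgue measure under a predictable map. By the representation theorem for point processes \cite[Chapter II, Theorem 7.4]{IW}, an extension of the filtered probability space carries a Poisson random measure $\mathcal N$ with Lebesgue intensity such that
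\[
X(t)=x_0+\int_0^t\!\!\int_\R J_{\mu_s,X(s-)}(\theta)\,\widetilde{\mathcal N}(\dd s,\dd\theta).
\]
Here $\widetilde{\mathcal N}$ is the compensated measure.

Run $X_n$ on $[0,\eps]$ independently of $(X,\mathcal N)$. On $(\eps,1]$, let $X_n$ follow the root it occupies, and let it jump by $J_{\mu_{n,s},X_n(s-)}(\theta)$ at each point $(s,\theta)$ of $\mathcal N$. The roots are uniformly separated on $[\eps,1]$, so only finitely many of these jumps are nonzero. They occur at the rates of the tagged-root process. By \eqref{eq:ode}, the motion between jumps is exactly their compensator. Thus
\[
X_n(t)=X_n(\eps)+\int_\eps^t\!\!\int_\R J_{\mu_{n,s},X_n(s-)}(\theta)\,\widetilde{\mathcal N}(\dd s,\dd\theta),\qquad\eps\le t\le1.
\]

The difference $V=X-X_n$ is a square-integrable martingale on $[0,1]$, and $\E|V(\eps)|\le|a-x_0|+2\sqrt\eps$. It\^o's formula gives
\[
\E|V(1)|\le\E\phi(V(1))=\E\phi(V(\eps))+\int_\eps^1\E\,\Gamma\big(\mu_t,X(t);\mu_{n,t},X_n(t)\big)\,\dd t.
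\]
By Lemma \ref{lem:kol} and the bound $\varrho_t\le t^{-1/2}$, Lemma \ref{lem:cost} applies with $\varrho=\varrho_t$ and $d=C\eps L/\sqrt t$. With Lemma \ref{lem:area}, we obtain
\[
\E|V(1)|\le|a-x_0|+2\sqrt\eps+\delta+C\,\frac{\eps L^2}\delta+C\delta L^3\le|a-x_0|+C\sqrt\eps\,L^{5/2}.
\]
Doob's maximal inequality gives \eqref{eq:strong}. The bound on the ranks follows from Lemma \ref{lem:kol} and the bound $t^{-1/2}$ on the density of $\mu_t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}\label{sec:sharp}
Let $T$ be the heat operator in \eqref{eq:heat}, and put $Z_1=T[p_{n,0}/(x-a)]$. The identity $T[xf]=(x-\frac tn\partial_x)Tf$ from \cite[Section 2.1]{J} gives
\begin{equation}\label{eq:comm}
\omega_a(z)=z-\frac tn\,\frac{Z_1'(z)}{Z_1(z)}.
\end{equation}

(i) Let $g=Z_1/p_{n,t}=1/(\omega_a-a)$ and $g_*=1/(F_t-a)$ be the Cauchy transforms of the laws of $X_n(t)$ and $X(t)$. Write $z=x+\ii\eta$. We have $Z_1'/Z_1=nG_{\mu_{n,t}}+g'/g$ and $|g'|\le|g|/\eta$. By \eqref{eq:comm} and Lemma \ref{lem:sub}, the point $\tilde z=\omega_a(z)+tG_0(\omega_a(z))$ satisfies
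\[
|\tilde z-z|\le\frac{2t}{n\eta}.
\]
Suppose that $\eta\ge\eta_0:=2\sqrt{t/n}$. Then $|\tilde z-z|\le\eta/2$, so $\tilde z\in\C^+$. By Section \ref{sec:free}, $\omega_a(z)=F_t(\tilde z)$, that is, $g(z)=g_*(\tilde z)$. On the segment from $z$ to $\tilde z$ we have $|g_*'|\le4|\Im g_*(z)|/\eta$. Since $\int|\Im g_*(x+\ii\eta)|\,\dd x=\pi$,
\[
\int|g-g_*|(x+\ii\eta)\,\dd x\le\frac{8\pi t}{n\eta^2}.
\]
Let $\Psi\in L^1$ be the difference of the two distribution functions. We have $|\partial_\eta(\Psi*\Pi_\eta)|\le|g-g_*|/\pi$, and $\Psi*\Pi_\eta\to0$ as $\eta\to\infty$. Hence $\|\Psi*\Pi_{\eta_0}\|_1\le8t/(n\eta_0)=2\eta_0$.

To remove the smoothing, fix a Schwartz probability density $\chi$ whose Fourier transform has compact support. The function $\widehat\chi(\xi)e^{|\xi|}$ is Lipschitz with compact support, so $\chi=\psi*\Pi_1$ for some $\psi\in L^1$. With $\chi_\eta=\eta^{-1}\chi(\cdot/\eta)$, we conclude that
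\[
\|\Psi\|_1\le\|\Psi*\chi_{\eta_0}\|_1+2\eta_0\int|x|\chi(x)\,\dd x\le\|\psi\|_1\|\Psi*\Pi_{\eta_0}\|_1+C\eta_0\le C\eta_0.
\]
The left-hand side is the Wasserstein distance in question.

(ii) Take $p_{n,0}=x(x-M)^{n-1}$, $\nu=\eps\delta_0+(1-\eps)\delta_M$ and $a=0$. Then $d_L(\mu_{n,0},\nu)\le\eps-1/n$. Take $t=1$ and let $M\to\infty$.

The polynomial $Z_1$ is the translate by $M$ of a fixed polynomial. So \eqref{eq:comm} gives $\omega_0(z)\to z$, and $X_n(1)\to0$ in probability. On the other hand, $|F_1(z)-z|\le1$ and
\[
F_1(z)+\frac\eps{F_1(z)}+\frac{1-\eps}{F_1(z)-M}=z.
\]
Hence $F_1(z)$ converges to the solution $w\in\C^+$ of $w+\eps/w=z$, which is $1/G_{\ssc_\eps}(z)$. Thus $X(1)\Rightarrow\ssc_\eps$. The law $\ssc_\eps$ gives mass at least $1-1.2/\pi>0.6$ to $\{|x|\ge0.6\sqrt\eps\}$. For large $M$, every coupling therefore satisfies
\[
\Pb\big(|X_n(1)-X(1)|\ge\sqrt\eps/2\big)\ge\Pb\big(|X(1)|\ge0.6\sqrt\eps\big)-\Pb\big(|X_n(1)|>0.1\sqrt\eps\big)\ge\tfrac12.
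\]
This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AASV} Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong. Fractionally log-concave and sector-stable polynomials: counting planar matchings and more. arXiv:2102.02708, 2021.

\bibitem{ABB} R. Allez, J. Bun and J.-P. Bouchaud. The eigenvectors of Gaussian matrices with an external source. arXiv:1412.7108, 2014.

\bibitem{An} M. Anshelevich. Generators of some non-commutative stochastic processes. \emph{Probab. Theory Related Fields} 157:777--815, 2013.

\bibitem{BF} J. B\'erard and B. Fr\'enais. The comonotone flow of a stochastically monotone Feller process on the real line. arXiv:2311.18391, 2023.

\bibitem{BV} H. Bercovici and D. Voiculescu. Free convolution of measures with unbounded support. \emph{Indiana Univ. Math. J.} 42:733--773, 1993.

\bibitem{B97} P. Biane. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46:705--718, 1997.

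\bibitem{B98} P. Biane. Processes with free increments. \emph{Math. Z.} 227:143--174, 1998.

\bibitem{BEYY} P. Bourgade, L. Erd\H os, H.-T. Yau and J. Yin. Fixed energy universality for generalized Wigner matrices. \emph{Comm. Pure Appl. Math.} 69:1815--1881, 2016.

\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FL} Z. Fu and Z. Li. Stochastic equations of non-negative processes with jumps. \emph{Stochastic Process. Appl.} 120:306--330, 2010.

\bibitem{Fu} K. Fujie. Regularity and convergence properties of finite free convolutions. arXiv:2505.15575, 2025.

\bibitem{GSS} J. Garza-Vargas, N. Srivastava and Z. Stier. Finite free information inequalities. arXiv:2602.15822, 2026.

\bibitem{HL} J. Huang and B. Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} 175:209--253, 2019.

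\bibitem{IW} N. Ikeda and S. Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. Second edition, North-Holland, 1989.

\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{J} J. Jalowy. Heat flow and repeated differentiation of polynomials with i.i.d.\ roots. arXiv:2609.24867, 2026.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava. Finite free convolutions of polynomials. \emph{Probab. Theory Related Fields} 182:807--848, 2022.

\bibitem{Wal} J. L. Walsh. On the location of the roots of certain types of polynomials. \emph{Trans. Amer. Math. Soc.} 24:163--180, 1922.

\bibitem{W} Y. Wang. Classical free Brownian motion from the finite free heat flow. arXiv:2611.36844, 2026.

\bibitem{YW} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11:155--167, 1971.

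\end{thebibliography}
\end{document}
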